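\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introlemma}{Lemma \ref{lem-identity}}
\newtheorem*{introtheorem}{Theorem \ref{thm-main}}

\newcommand{\G}{\mathscr{G}^{*}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spn}{\operatorname{span}}

\title[The Dimension Bound for Harmonic Functions]
{A Short Proof of the Dimension Bound for Harmonic Functions on Shift Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cioletti, Melo, Ruviaro and Silva bounded the dimension of the space of
integrable harmonic functions of a transfer operator by the number of extreme
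conformal measures. We give a short proof of this bound, for every continuous
potential, compact metric alphabet and conformal measure. It consists of one
Ces\`aro average, the Hahn--Banach Theorem and the Krein--Milman Theorem, and it
uses no structure theory of Gibbs measures. We also show by an example that the
strict positivity statement on which the original argument relies can fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the multiplicity of the leading eigenvalue of the Ruelle
transfer operator when the potential is only assumed to be continuous. Such a
potential may have several conformal measures, which in Statistical Mechanics
signals a phase transition. It may also have several linearly independent
integrable eigenfunctions for the leading eigenvalue, called harmonic functions.
The main theorem of Cioletti, Melo, Ruviaro and Silva \cite[Theorem 2.10]{CMRS}
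connects the two phenomena: there are never more independent harmonic functions
than extreme conformal measures.

We prove this theorem by duality. A harmonic function is determined by its
integrals against conformal measures. If there are $N$ extreme conformal
measures, then $N$ such integrals suffice.

\subsection{Notation and Main Results}

Let $E$ be a compact metric space and let $X=E^{\mathbb{N}}$ carry the product
topology and the left shift $\sigma$. Write $C(X)$ for the real continuous
functions on $X$. A potential $f\in C(X)$ and an \textit{a priori} Borel
probability measure $p$ on $E$ determine the transfer operator
\[
\mathscr{L}:C(X)\to C(X),\qquad
\mathscr{L}\varphi(x)=\int_E e^{f(ax)}\varphi(ax)\,dp(a),
\]
where $ax=(a,x_1,x_2,\ldots)$. Let $\rho$ be its spectral radius. A Borel
probability measure $\nu$ on $X$ is \emph{conformal} if
\begin{equation}\label{eq-conformal}
\int_X\mathscr{L}\varphi\,d\nu=\rho\int_X\varphi\,d\nu
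\qquad\text{for all }\varphi\in C(X).
\end{equation}
The conformal measures form a convex set $\G$, whose set of extreme points is
denoted by $\ex(\G)$.

For $m\in\G$, the operator $\mathscr{L}$ induces a bounded operator $\mathbb{L}$
on $L^1(m)$, again of spectral radius $\rho$. This is checked at the start of
Section \ref{sec-proof}. Put
\begin{align*}
\mathscr{H}_m&=\{h\in L^1(m):\mathbb{L}h=\rho h\},\\
\G_m&=\{\nu\in\G:\nu\leqslant Cm\text{ for some constant }C\}.
\end{align*}
The elements of $\mathscr{H}_m$ are the \emph{harmonic functions}. Each of them
has a well-defined finite integral against each $\nu\in\G_m$. Our first
statement says that these integrals determine it.

\begin{introlemma}
If $h\in\mathscr{H}_m$ and $\int_X h\,d\nu=0$ for every $\nu\in\G_m$, then $h=0$.
\end{introlemma}

The main theorem follows by counting dimensions. Linear spans of measures are
taken in the space of finite signed Borel measures on $X$.

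\begin{introtheorem}
For every continuous potential $f$, every a priori probability measure $p$ and
every $m\in\G$,
\[
\dim\mathscr{H}_m\leqslant\dim\spn\G_m\leqslant\#\ex(\G).
\]
\end{introtheorem}

The inequality between the outer terms is \cite[Theorem 2.10]{CMRS}, where $p$
is also required to have full support. As in that paper, dimensions and
cardinalities take values in $\{0,1,2,\ldots,\infty\}$. Allowing complex scalars
changes nothing, since $\mathbb{L}$ acts separately on real and imaginary parts.
The middle term equals one when $m$ is extreme, so the simplicity theorem
\cite[Theorem 2.6]{CMRS} is a special case.

\subsection{Harmonic Functions in Earlier Work}

The only previous proof of the bound that we know is the one in \cite{CMRS}; our
references are to the arXiv version of that paper. It treats $\mathbb{L}$ as a
Markov process in the sense of Hopf and has two stages. The first concerns an
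extreme measure. There the authors argue that non-zero non-negative harmonic
functions are strictly positive, then that harmonic functions have a definite
sign, and then that they are proportional. The second stage splits $X$ into
invariant sets, one for each extreme measure, and compares the operators on the
corresponding $L^1$ spaces. It uses an integral representation of $\mathbb{L}$
and two facts from \cite{CLS}: extreme conformal measures are tail trivial, and
they are determined by their values on tail events.

Neither stage appears here. The measure $m$ is never decomposed, and the sign of
a harmonic function is never examined. Some change in the first stage is in fact
necessary, because the strict positivity statement \cite[Theorem 2.4]{CMRS} has
a counterexample (Proposition \ref{prop-example}).

The ingredients of our proof are classical. The averaging step comes from the
mean ergodic theorem in Banach spaces, see Yosida \cite{Yosida} and
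\cite[\S2.1]{Krengel}. With the Hahn--Banach Theorem it gives the well-known
fact that the fixed vectors of a contraction are separated by those of its
adjoint. The reverse separation is the criterion in Sine's ergodic theorem
\cite{Sine}, which Sat\=o \cite{Sato} derived from the Hahn--Banach Theorem.
Cioletti, van Enter and Ruviaro \cite{CER} use a Hahn--Banach separation in
their study of the double transpose of $\mathscr{L}$. Finally, the passage from
a fixed vector of the adjoint to a conformal measure appears, for indicator
functions, in \cite[Proposition 2.2]{CMRS}. Our contribution is to apply this
passage to all bounded fixed vectors, and to observe that the classical
separation fact then replaces both stages of the original argument.

\subsection{Organization of the Paper}

Section \ref{sec-proof} contains the whole proof, including the construction of
$\mathbb{L}$, and depends on nothing that comes after it. Section
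\ref{sec-applications} deduces the simplicity results and presents the
counterexample. Section \ref{sec-remarks} comments on the scope of the argument.
The appendix checks that $\mathbb{L}$ is an extension of $\mathscr{L}$ in the
sense of \cite{CMRS} when $p$ has full support.

\section{Harmonic Functions and Conformal Measures}\label{sec-proof}

Fix $m\in\G$. We have $\rho=\int_X\mathscr{L}\mathds{1}\,dm>0$, so after
replacing $f$ by $f-\log\rho$ we may assume that $\rho=1$. For $\varphi\in C(X)$,
\[
\int_X|\mathscr{L}\varphi|\,dm\leqslant\int_X\mathscr{L}|\varphi|\,dm
=\int_X|\varphi|\,dm.
\]
Thus $\mathscr{L}$ respects equality $m$-a.e. Since continuous functions are
dense in $L^1(m)$, it induces a unique bounded operator $\mathbb{L}$ on
$L^1(m)$, and $\|\mathbb{L}\|\leqslant1$. The spectral radius of $\mathbb{L}$ is
one, because $\int_X\mathbb{L}^n\mathds{1}\,dm=1$ for all $n$.

We use two textbook results \cite[Theorems 3.5 and 3.23]{Rudin}, the first
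combined with the duality $L^1(m)^*=L^\infty(m)$.
\begin{itemize}
\item \emph{Hahn--Banach.} If $h\in L^1(m)$ is not in the closure of a linear
subspace $Y$, there is $g\in L^\infty(m)$ with $\int_X gh\,dm\neq0$ and
$\int_X gv\,dm=0$ for all $v\in Y$.
\item \emph{Krein--Milman.} A compact convex subset of a Hausdorff locally
convex space is the closed convex hull of its extreme points.
\end{itemize}

\subsection{An Integral Identity Principle}

\begin{lemma}\label{lem-identity}
If $h\in\mathscr{H}_m$ and $\int_X h\,d\nu=0$ for every $\nu\in\G_m$, then $h=0$.
\end{lemma}

\begin{proof}
Suppose that $h\neq0$. For $v\in L^1(m)$, the contraction
$\frac1n\sum_{k=0}^{n-1}\mathbb{L}^k$ sends $h-(v-\mathbb{L}v)$ to
$h-\frac1n(v-\mathbb{L}^nv)$, which tends to $h$ as $n\to\infty$. Therefore
\[
\|h-(v-\mathbb{L}v)\|_1\geqslant\|h\|_1>0\qquad\text{for all }v\in L^1(m).
\]
By the Hahn--Banach Theorem, applied to the range of $I-\mathbb{L}$, there is
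$g\in L^\infty(m)$ such that
\begin{equation}\label{eq-g}
\int_X gh\,dm\neq0
\quad\text{and}\quad
\int_X g\,\mathscr{L}\varphi\,dm=\int_X g\varphi\,dm
\quad\text{for all }\varphi\in C(X).
\end{equation}
Adding a constant to $g$ preserves \eqref{eq-g}, because $m$ is conformal and,
by hypothesis, $\int_X h\,dm=0$. After adding a large constant and rescaling, we
may thus assume that $g\geqslant0$ and $\int_X g\,dm=1$. Now \eqref{eq-g} says
that $d\nu=g\,dm$ defines an element of $\G_m$ with $\int_X h\,d\nu\neq0$, a
contradiction.
\end{proof}

\subsection{The Dimension Bound}

\begin{theorem}\label{thm-main}
For every continuous potential $f$, every a priori probability measure $p$ and
every $m\in\G$,
\[
\dim\mathscr{H}_m\leqslant\dim\spn\G_m\leqslant\#\ex(\G).
\]
\end{theorem}

\begin{proof}
In each inequality we may assume that the right-hand side is finite.

For the first, choose a basis $\nu_1,\ldots,\nu_d\in\G_m$ of $\spn\G_m$. By
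Lemma \ref{lem-identity}, the linear map
\[
\mathscr{H}_m\to\mathbb{R}^d,\qquad
h\longmapsto\Big(\int_X h\,d\nu_1,\ldots,\int_X h\,d\nu_d\Big),
\]
is injective.

For the second, \eqref{eq-conformal} shows that $\G$ is a weak-$*$ closed convex
set of probability measures on the compact space $X$, so it is weak-$*$ compact.
The convex hull of the finite set $\ex(\G)$ is closed, so it equals $\G$ by the
Krein--Milman Theorem. Hence $\G_m\subseteq\spn\ex(\G)$.
\end{proof}

\section{Applications and Examples}\label{sec-applications}

\subsection{Simplicity of the Leading Eigenvalue}

We first recover Theorem 2.6 and Corollary 2.7 of \cite{CMRS}.

\begin{corollary}\label{cor-extreme}
If $m\in\ex(\G)$, then $\dim\mathscr{H}_m\leqslant1$.
\end{corollary}

\begin{proof}
Let $\nu\in\G_m$ and choose $C>1$ with $\nu\leqslant Cm$. Then
$\nu'=(Cm-\nu)/(C-1)$ is conformal and $m=C^{-1}\nu+(1-C^{-1})\nu'$, so $\nu=m$.
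Thus $\G_m=\{m\}$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{corollary}\label{cor-continuous}
If $p$ has full support, then $\{\varphi\in C(X):\mathscr{L}\varphi=\rho\varphi\}$
has dimension at most one.
\end{corollary}

\begin{proof}
The set $\G$ is non-empty for every continuous potential \cite[Section 2]{CER},
so it has an extreme point $m$. By Lemma \ref{lem-embedding}, the space in
question embeds linearly in $\mathscr{H}_m$. Now use Corollary
\ref{cor-extreme}.
\end{proof}

\subsection{A Harmonic Function Vanishing on a Set of Positive Measure}

Theorem 2.4 of \cite{CMRS} asserts that, for extreme $\nu$, every non-zero
non-negative $h\in\mathscr{H}_\nu$ is positive $\nu$-a.e. We test this on a
potential of the type introduced by Hofbauer \cite{Hofbauer}. Atomic conformal
measures like the one below are familiar for such potentials and for
intermittent maps; see, for instance, \cite{CM}.

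Let $E=\{0,1\}$, $p=\frac12(\delta_0+\delta_1)$ and $z=(0,0,\ldots)$. For a
finite word $u$, let $[u]$ be the set of sequences that begin with $u$. Define
$w:X\to[\frac14,1]$ by $w(z)=1$ and $w=w_k$ on $[0^k1]$, where
\[
w_0=\frac14,\qquad w_k=\frac{k}{k+2}\quad(k\geqslant1).
\]
Since $w_k\to1$, the potential $f=\log(2w)$ is continuous. Its transfer operator
is
\[
\mathscr{L}\varphi(x)=w(0x)\varphi(0x)+w(1x)\varphi(1x).
\]

\begin{proposition}\label{prop-example}
This potential has $\rho=1$ and a unique conformal measure $\nu$. The function
$\mathds{1}_{\{z\}}$ belongs to $\mathscr{H}_\nu$, and $\nu(\{z\})=1/2$.
\end{proposition}

\begin{proof}
Put $c_k=w_0\cdots w_k=\frac{1}{2(k+1)(k+2)}$, so that
$\sum_{k\geqslant0}c_k=1/2$. Let $D$ be the set of sequences with finitely many
ones, and let $W(x)=\prod_{j\geqslant0}w(\sigma^jx)$ for $x\in D$. Each $x\in D$
has a unique expression $0^{k_1}1\cdots0^{k_r}1z$ with $r,k_i\geqslant0$, and
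then $W(x)=c_{k_1}\cdots c_{k_r}$. Hence
$\sum_{x\in D}W(x)=\sum_{r\geqslant0}2^{-r}=2$, and
\[
\nu=\frac12\sum_{x\in D}W(x)\,\delta_x
\]
is a probability measure with $\nu(\{z\})=1/2$.

From $W(ax)=w(ax)W(x)$ we get $\int_X\mathscr{L}\varphi\,d\nu=\int_X\varphi\,d\nu$
for all $\varphi\in C(X)$, so $\rho\geqslant1$. Moreover,
$w(ux)\leqslant w(uz)$ for every word $u$ and every $x\in X$: the two sides
agree if $u$ contains a one, and otherwise $w(uz)=1$. Therefore
\[
\|\mathscr{L}^n\|=\|\mathscr{L}^n\mathds{1}\|_\infty
\leqslant\sum_{u\in E^n}W(uz)\leqslant2.
\]
It follows that $\rho=1$ and $\nu\in\G$.

If a word $u$ of length $n$ ends in a one, then $\mathscr{L}^n\mathds{1}_{[u]}$
is the constant $W(uz)$. So $\mu([u])=W(uz)$ for every $\mu\in\G$. By induction
on the length, the identity $\mu([v0])=\mu([v])-\mu([v1])$ then determines $\mu$
on all cylinders. Thus $\G=\{\nu\}$.

Finally, $\mathscr{L}\mathds{1}_{[0^{n+1}]}(x)=w(0x)\mathds{1}_{[0^n]}(x)$. By
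dominated convergence, both $\mathds{1}_{[0^{n+1}]}$ and the right-hand side
tend to $\mathds{1}_{\{z\}}$ in $L^1(\nu)$. Hence
$\mathbb{L}\mathds{1}_{\{z\}}=\mathds{1}_{\{z\}}$.
\end{proof}

The step that fails in the proof of \cite[Theorem 2.4]{CMRS} is the inequality
$\int_A\mathbb{L}\mathds{1}\,d\nu\leqslant\nu(A)$, where $A$ is the set on which
the harmonic function is positive. Here $A=\{z\}$, and the two sides are $5/8$
and $1/2$. Theorem \ref{thm-main} and its corollaries show that the dimension
bounds of \cite{CMRS} are nevertheless correct as stated.

\section{Concluding Remarks}\label{sec-remarks}

The shift plays no role in Section \ref{sec-proof}. Let $X$ be any compact
metric space, $\mathscr{L}$ any positive linear operator on $C(X)$, and $\rho$
any positive number for which \eqref{eq-conformal} has a probability solution.
The same proof, applied to $\rho^{-1}\mathscr{L}$, gives Theorem \ref{thm-main}
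and Corollary \ref{cor-extreme}. This covers weights with zeros and subshifts of
finite type that are not transitive.

The argument gives no information on the existence of a non-zero harmonic
function. For recent work on that question for long-range potentials, see
\cite{EFMV,JOP}.

\appendix
\section{The Embedding of Continuous Functions}

In \cite{CMRS} the operator $\mathbb{L}$ is called an extension of $\mathscr{L}$
only if $C(X)$ embeds in $L^1(m)$. This holds under the hypothesis made there on
$p$. We include the argument, a condensed form of the proof of
\cite[Theorem 3.1]{CMRS}. Among our results, only Corollary
\ref{cor-continuous} uses it.

\begin{lemma}\label{lem-embedding}
If $p$ has full support and $m\in\G$, then the natural map $C(X)\to L^1(m)$ is
injective.
\end{lemma}

\begin{proof}
Let $0\neq\varphi\in C(X)$. There are $\varepsilon>0$ and non-empty open sets
$U_1,\ldots,U_n\subseteq E$ such that $|\varphi(x)|\geqslant\varepsilon$
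whenever $x_i\in U_i$ for $1\leqslant i\leqslant n$. Then
\[
\rho^n\int_X|\varphi|\,dm=\int_X\mathscr{L}^n|\varphi|\,dm
\geqslant\varepsilon\,e^{-n\|f\|_\infty}\prod_{i=1}^np(U_i)>0.\qedhere
\]
\end{proof}

\end{document}
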